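\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\NBX}{\mathcal{NB}(\mathcal{F}_1(X))}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{Hereditarily decomposable continua whose hyperspace of nonblockers is a continuum\footnote{2020 {\it Mathematics Subject Classification.} 54B20, 54F15.\hfill\break {\it Key words and phrases.} Continuum, Hyperspace, Nonblocker, Hereditarily decomposable continuum, Simple closed curve.}}
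\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a hereditarily decomposable continuum $X$ whose hyperspace of nonblockers $\NBX$ is a continuum must be a simple closed curve. This answers a question of Camargo and Ferreira, who obtained the same conclusion assuming the property of Kelley. More generally, the conclusion holds whenever the union of the nondegenerate indecomposable subcontinua of $X$ is meager in $X$.
\end{abstract}

\section{Introduction}

By a continuum we mean a compact, connected, nonempty metric space. A nonempty proper closed subset $A$ of a continuum $X$ is a \textit{nonblocker} if every point of $X\setminus A$ can be joined to every nonempty open subset of $X$ by a continuum that misses $A$. With the Hausdorff metric, the nonblockers of $X$ form the hyperspace $\NBX$. The nonblockers of a simple closed curve are its singletons, so in that case the hyperspace is a continuum.

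The study of blockers began with Illanes and Krupski \cite{IK}. Escobedo, L\'opez and Villanueva \cite[Theorem~4.4]{ELV} showed that no other locally connected continuum has a continuum as its hyperspace of nonblockers, whereas the circle of pseudo-arcs does. Camargo, Maya and Ortiz \cite{CMO} proved that only the simple closed curve has exactly the singletons as nonblockers. Further continua for which $\NBX$ is a continuum appear in \cite{CCCM}, and Illanes and Vejnar \cite{IV} realized every separable completely metrizable space as a hyperspace of nonblockers.

Camargo and Ferreira observed that, apart from the simple closed curve, the known continua $X$ for which $\NBX$ is a continuum all contain indecomposable continua. They asked whether this is unavoidable \cite[Question~1.2]{CF}.

\begin{question}\label{question}
Is the simple closed curve the only hereditarily decomposable continuum $X$ for which $\NBX$ is a continuum?
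\end{question}

Their main result \cite[Theorem~5.3]{CF} gives a positive answer for continua with the property of Kelley. In Theorem~\ref{mainHD} we give a positive answer with no additional hypothesis. It is a special case of Theorem~\ref{main}, which shows that if $\NBX$ is a continuum and $X$ is not a simple closed curve, then the nondegenerate indecomposable subcontinua of $X$ cover a nonmeager set. The same holds if $\NBX$ is only assumed to be compact with dense union.

We keep from \cite[Lemma~3.1]{CF} the idea of producing a nonblocker as the complement of an increasing union of continua, each interior to the next. In place of the property of Kelley we use a Baire category form of a theorem of Schlais \cite{Schlais}. It lets us prescribe finitely many regions that the nonblocker has to meet. Compactness of $\NBX$ then forces two disjoint subcontinua to separate $X$, and from this separation we obtain an open subset of $X$ homeomorphic to an interval.

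Related results on nonblockers can be found in \cite{BPV}, \cite{Piceno} and \cite{PV}.

\section{Preliminaries}

Throughout, $X$ is a nondegenerate continuum and maps are continuous. We write $\Int$, $\Cl$ and $\Bd$ for interior, closure and boundary. The space $2^X$ of nonempty closed subsets of $X$ and its subspace $\mathcal{C}(X)$ of subcontinua are compact in the Hausdorff metric \cite{IN}, and $\mathcal{F}_1(X)$ is the subspace of singletons. A set is \textit{meager} if it is a countable union of nowhere dense sets.

A continuum \textit{joins} two sets (or points) if it meets both. It is \textit{irreducible between} two of its points if no proper subcontinuum joins them. A closed set $H$ \textit{separates $p$ from $q$} if $X\setminus H$ is the union of disjoint open sets $P\ni p$ and $Q\ni q$. A surjective map between continua is \textit{monotone} if its fibers are connected; preimages of continua are then continua. A continuum is \textit{decomposable} if two proper subcontinua cover it, or equivalently if some proper subcontinuum has nonempty interior in it. Otherwise it is \textit{indecomposable}. It is \textit{hereditarily decomposable} if all its nondegenerate subcontinua are decomposable.

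We use the following standard facts \cite[5.2, 5.6 and 6.3]{Nadler}.
\begin{itemize}
\item \textit{Cut wire theorem.} If no subcontinuum of a compact metric space $Y$ joins the closed sets $A$ and $B$, then $Y$ is the union of two disjoint closed sets, one containing $A$ and the other containing $B$.
\item \textit{Boundary bumping.} If $E$ is a proper closed subset of a continuum $Y$, then every component of $E$ meets $\Cl(Y\setminus E)$.
\item If $L\in\mathcal{C}(X)$ and $X\setminus L$ is the union of disjoint open sets $P$ and $Q$, then $L\cup P$ and $L\cup Q$ are continua.
\end{itemize}

For $A\in 2^X$ and $x\in X\setminus A$, let $\kappa_{X\setminus A}(x)$ be the union of the subcontinua of $X\setminus A$ that contain $x$. Thus
$$\NBX=\{A\in 2^X\setminus\{X\} : \kappa_{X\setminus A}(x)\text{ is dense in }X\text{ for all }x\in X\setminus A\}.$$
The next lemma is essentially known; compare \cite[Theorem~3.3]{Piceno} for (2), and the proof of \cite[Proposition~5.2]{CMO} for (3).

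\begin{lemma}\label{basic}
Let $A,B\in\NBX$.
\begin{enumerate}
\item $A$ is nowhere dense, and any two nonempty open subsets of $X$ are joined by a continuum that misses $A$.
\item Every component of $A$ is a nonblocker.
\item Suppose that $L\in\mathcal{C}(X)$, that $X\setminus L$ is the union of disjoint open sets $P$ and $Q$, and that $A\subseteq P$ and $B\subseteq Q$. Then $A\cup B$ is a nonblocker.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definition.

For (2), let $C$ be a component of $A$. It suffices to join each $x\in A\setminus C$ to $X\setminus A$ by a continuum missing $C$. Write $A$ as a union of disjoint closed sets $A_1\ni x$ and $A_2\supseteq C$, and take an open set $V\supseteq A_1$ with $\Cl(V)\cap A_2=\emptyset$. The component of $x$ in $\Cl(V)$ misses $C$ and meets $\Bd(V)\subseteq X\setminus A$.

For (3), let $x\in P\setminus A$, and let $K$ be a continuum that joins $x$ to $Q$ and misses $A$. The component of $x$ in $K\setminus Q$ misses $A\cup B$, and it meets $\Cl(Q)\setminus Q\subseteq L$. The same argument applies to points of $Q\setminus B$. Hence any two points of the dense set $X\setminus(A\cup B)$ are joined by a continuum in that set.
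\end{proof}

Let $H_1$ and $H_2$ be disjoint members of $2^X$. A \textit{bridge} between them is a continuum that is minimal with respect to joining $H_1$ and $H_2$. By Zorn's lemma, every continuum joining $H_1$ and $H_2$ contains a bridge. We recall the proof of a classical property of bridges.

\begin{lemma}\label{bridge}
If $K$ is a bridge between $H_1$ and $H_2$, then $K\setminus(H_1\cup H_2)$ is connected and dense in $K$.
\end{lemma}

\begin{proof}
If $\Cl(K\setminus H_1)\neq K$, then a component of $\Cl(K\setminus H_1)$ that meets $H_2$ also meets $H_1$ by boundary bumping, contrary to minimality. So $K\cap H_1$ is nowhere dense in $K$, and likewise $K\cap H_2$.

Suppose that $K\setminus(H_1\cup H_2)$ is the union of disjoint nonempty sets $E$ and $F$, open in $K$. By minimality and the cut wire theorem, there are partitions into closed sets $K\setminus E=E_1\cup E_2$ and $K\setminus F=F_1\cup F_2$ with $K\cap H_i\subseteq E_i\cap F_i$. Since $(K\setminus E)\cap(K\setminus F)\subseteq H_1\cup H_2$, the nonempty closed sets $E_1\cup F_1$ and $E_2\cup F_2$ are disjoint. They cover $K$, a contradiction.
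\end{proof}

\begin{definition}
For a continuum $Y$, let $\I(Y)$ be the union of all nondegenerate indecomposable subcontinua of $Y$. We call $X$ \textit{generically decomposable} if $\I(X)$ is meager in $X$.
\end{definition}

Hereditary decomposability is the case $\I(X)=\emptyset$.

We need one theorem from Kuratowski's theory of irreducible continua \cite[Theorem~10, p.~15]{Thomas}: \textit{if a nondegenerate continuum $J$ is irreducible between two points and each indecomposable subcontinuum of $J$ has empty interior in $J$, then there is a monotone map of $J$ onto $[0,1]$ with nowhere dense fibers.} We use it in the following form.

\begin{lemma}\label{layers}
Let $X$ be generically decomposable, let $I\in\mathcal{C}(X)$ be irreducible between $a$ and $b$, and let $O\subseteq I$ be nonempty and open in $X$. Then there is a monotone map $\varphi\colon I\to[0,1]$, with $\varphi(a)=0$ and $\varphi(b)=1$, that is not constant on any nonempty open subset of $O$.
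\end{lemma}

\begin{proof}
The components of $I\setminus O$ and the singletons of $O$ form an upper semicontinuous decomposition of $I$. Let $\rho\colon I\to J$ be the quotient map. It is monotone, so the continuum $J$ is irreducible between $\rho(a)$ and $\rho(b)$. Moreover, $\rho$ embeds $O$ as an open subset of $J$. The closed set $J\setminus\rho(O)$ is totally disconnected, and hence nowhere dense by boundary bumping.

Let $D$ be a subcontinuum of $J$ with nonempty interior. The continuum $\rho^{-1}(D)$ contains a nonempty open set $V\subseteq O$. Let $M$ be a minimal subcontinuum of $\rho^{-1}(D)$ containing $V$. Since $M$ is not meager in $X$, it is the union of proper subcontinua $M_1$ and $M_2$, and neither of these contains $V$. Then $\rho(M_1)$ is a proper subcontinuum of $D$ containing the nonempty open set $\rho(V\setminus M_2)$. Thus $D$ is decomposable.

Consequently there is a monotone map $f\colon J\to[0,1]$ with nowhere dense fibers. By irreducibility, the monotone map $f\circ\rho$ takes $\{a,b\}$ onto $\{0,1\}$. Either $f\circ\rho$ or $1-f\circ\rho$ is the required map.
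\end{proof}

\section{On neighborhoods of subcontinua}

The aim of this section is Theorem~\ref{supply}, which supplies nonblockers in generically decomposable continua. Schlais \cite{Schlais} proved that if the continuum neighborhoods of a point all contain a fixed nonempty open set, then the space contains a nondegenerate indecomposable continuum. For related results on neighborhoods of connected sets and on open sets with connected complements, see \cite{Vought} and \cite{KM}. We begin with a version of Schlais's theorem that covers most of the open set by indecomposable continua.

\begin{theorem}\label{schlais}
Let $L$ be a subcontinuum of a continuum $Y$, and let $U$ be a nonempty open subset of $Y$ with $\Cl(U)\cap L=\emptyset$. If every subcontinuum of $Y$ that is a neighborhood of $L$ contains $U$, then $U\setminus\I(Y)$ is meager in $U$.
\end{theorem}

\begin{proof}
We work in $Y$. For a nonempty open set $V\subseteq U$, let $C(V)$ be the component of $Y\setminus V$ that contains $L$, and put $G(V)=Y\setminus C(V)$. The set $G(V)$ is open, and $V\subseteq V'$ implies $G(V)\subseteq G(V')$.

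\begin{claim}\label{symmetry}
Let $V$ and $W$ be nonempty open subsets of $U$. If $V$ meets $G(W)$, then $W$ meets $G(V)$.
\end{claim}

Suppose that $v\in V\cap G(W)$ and $W\subseteq C(V)$. Then $v$ lies in a component of $Y\setminus W$ other than $C(W)$. So $Y\setminus W$ is the union of disjoint closed sets $P\ni v$ and $R\supseteq L$. Each component of $R$ is a component of $Y\setminus W$, and therefore meets $\Cl(W)\subseteq C(V)$. Hence $R\cup C(V)$ is a continuum. It contains the neighborhood $Y\setminus P$ of $L$ and misses the point $v\in U$, contrary to the hypothesis. This proves Claim~\ref{symmetry}.

\medskip

Let $\B$ be a countable base of $U$ consisting of nonempty open sets. For $V,B\in\B$, consider the open set
$$O(V,B)=\bigcup\{G(B') : B'\in\B\text{ and }\Cl(B')\subseteq B\cap G(V)\}.$$
We have
\begin{equation}\label{dense}
V\cap G(B)\subseteq\Cl(O(V,B)).
\end{equation}
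Indeed, let $W$ be a nonempty open subset of $V\cap G(B)$. By Claim~\ref{symmetry}, $B$ meets $G(W)$, so there is $B'\in\B$ with $\Cl(B')\subseteq B\cap G(W)\subseteq B\cap G(V)$. By the claim again, $W$ meets $G(B')\subseteq O(V,B)$.

The boundaries of the countably many open sets $G(B)$ and $O(V,B)$, for $V,B\in\B$, are nowhere dense. Fix $x\in U$ outside all of them. It suffices to show that $x\in\I(Y)$. Let $V_1\supseteq V_2\supseteq\cdots$ be a neighborhood base at $x$ taken from $\B$, and let
$$Z=\bigcap_{n\in\N}\Cl(G(V_n)).$$
We establish three properties of $Z$.

\smallskip

\textbf{(a)} \textit{If $B\in\B$ meets $Z$, then $x\in G(B)$. Consequently, every continuum joining $x$ to $L$ contains $Z\cap U$.}

Such a set $B$ meets every $G(V_n)$, so every $V_n$ meets $G(B)$. Thus $x\in\Cl(G(B))$, and $x\in G(B)$ by the choice of $x$. It follows that a continuum joining $x$ to $L$ meets every member of $\B$ that meets $Z$.

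\smallskip

\textbf{(b)} \textit{If $B\in\B$ meets $Z$ and $x\in V\in\B$, then $B\cap Z\nsubseteq C(V)$.}

By (a), (\ref{dense}) and the choice of $x$, we have $x\in O(V,B)$. Take $B'\in\B$ with $x\in G(B')$ and $\Cl(B')\subseteq B\cap G(V)$. Every $V_n$ meets $G(B')$, so $B'$ meets every $G(V_n)$. By compactness, $\Cl(B')$ meets $Z$.

\smallskip

\textbf{(c)} \textit{$Z$ contains a continuum $I$ joining $x$ to $L$.}

The continuum $C(V_n)$ does not contain $U$, so it is not a neighborhood of $L$. Choose $y_n\in G(V_n)\setminus\Cl(U)$ within distance $1/n$ of $L$. The component $I_n$ of $y_n$ in $Y\setminus V_n$ lies in $G(V_n)$ and meets $\Cl(V_n)$. The limit $I$ of a convergent subsequence of $(I_n)_{n\in\N}$ is as required.

\smallskip

By (a) and (c), $I\cap U=Z\cap U$. This set contains $x$ and is open in the nondegenerate continuum $I$, so it is infinite. Let $M$ be a minimal subcontinuum of $I$ containing $I\cap U$. We finish by showing that $M$ is indecomposable.

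Suppose that $M$ is the union of proper subcontinua $M_1$ and $M_2$. Neither of them contains $I\cap U$. Let $E$ be a component of $I\setminus U$ that meets $L$. Since $E$ meets $\Cl(I\cap U)\subseteq M$, we may assume that it meets $M_1$. The continuum $N=E\cup M_1$ meets $L$ and does not contain $Z\cap U$, so $x\notin N$ by (a). Choose $V\in\B$ with $x\in V$ and $V\cap N=\emptyset$; then $N\subseteq C(V)$. Choose also $B\in\B$ that meets $I$ and misses $M_2$. Then
$$\emptyset\neq B\cap Z=B\cap I\subseteq M_1\subseteq C(V),$$
which contradicts (b).
\end{proof}

\begin{proposition}\label{thicken}
Let $X$ be generically decomposable, let $L\in\mathcal{C}(X)$, and let $U_1,\dots,U_k$ be open sets, none contained in $L$. Then there is $M\in\mathcal{C}(X)$ such that $L\subseteq\Int(M)$ and $M$ contains none of $U_1,\dots,U_k$.
\end{proposition}

\begin{proof}
After shrinking, we may assume that each $U_i$ is nonempty and $\Cl(U_i)\cap L=\emptyset$. We define continua $X=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_k$ with $L\subseteq\Int(Y_i)$ and $U_i\nsubseteq Y_i$. If $U_i\nsubseteq Y_{i-1}$, put $Y_i=Y_{i-1}$. Otherwise, note that $U_i\cap\I(Y_{i-1})$ is meager in the Baire space $U_i$, so its complement in $U_i$ is not. By Theorem~\ref{schlais}, some subcontinuum $Y_i$ of $Y_{i-1}$ is a neighborhood of $L$ in $Y_{i-1}$ and does not contain $U_i$. It is also a neighborhood of $L$ in $X$. Take $M=Y_k$.
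\end{proof}

Given $L$ and $U_1,\dots,U_k$, we call a continuum $M$ \textit{admissible} if it satisfies the conclusion of Proposition~\ref{thicken}. The following lemma adapts the construction of \cite[Lemma~3.1]{CF}.

\begin{lemma}\label{exhaust}
Let $X$, $L$ and $U_1,\dots,U_k$ be as in Proposition~\ref{thicken}, with $k\geq1$. Suppose that for every admissible continuum $M$ and every nonempty open set $W$, some admissible continuum contains $M$ and meets $W$. Then there is a nonblocker that misses $L$ and meets each $\Cl(U_i)$.
\end{lemma}

\begin{proof}
Let $\{W_n : n\in\N\}$ be a base of nonempty open sets of $X$, and let $L_1$ be admissible. Given an admissible $L_n$, enlarge it to an admissible continuum meeting $W_n$, and apply Proposition~\ref{thicken} to the result. This gives an admissible $L_{n+1}$ that meets $W_n$ and contains $L_n$ in its interior. Put
$$A=X\setminus\bigcup_{n\in\N}L_n=X\setminus\bigcup_{n\in\N}\Int(L_n).$$
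The set $A$ is closed and misses $L$. It meets $\Cl(U_i)$, since otherwise this compact set would lie in some $L_n$. Its complement is dense and is an increasing union of continua, so $A$ is a nonblocker.
\end{proof}

\begin{theorem}\label{supply}
Let $X$ be generically decomposable.
\begin{enumerate}
\item Every proper subcontinuum $L$ of $X$ misses some nonblocker.
\item If $X=\bigcup\NBX$ and $L\in\mathcal{C}(X)$, then the union of the nonblockers that miss $L$ is dense in $X\setminus L$.
\item If $\NBX$ is compact, then there are nonempty open sets $V,W,O_1,\dots,O_k$ such that every continuum joining $V$ and $W$ contains one of $O_1,\dots,O_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), we apply Lemma~\ref{exhaust} with $k=1$ and $U_1=X$. If an admissible $M$ misses a nonempty open set $W$, choose a nonempty open set $W'$ with $\Cl(W')\subseteq W$. The component of $X\setminus W'$ containing $M$ is admissible and meets $W$.

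For (2), let $U_1$ be any nonempty open subset of $X\setminus L$. Let $M$ be admissible for $L$ and $U_1$, and let $W$ be nonempty and open. Choose $x\in U_1\setminus M$. Since $x$ lies in a nonblocker, Lemma~\ref{basic}(1) gives a continuum $K$ that joins $\Int(M)$ and $W$ and misses $x$. Then $M\cup K$ is admissible. By Lemma~\ref{exhaust}, some nonblocker misses $L$ and meets $\Cl(U_1)$. As $U_1$ is arbitrary, (2) follows.

For (3), note that $X\notin\NBX$. By compactness, there is $\varepsilon>0$ such that every nonblocker has Hausdorff distance greater than $\varepsilon$ from $X$. Cover $X$ by nonempty open sets $U_1,\dots,U_k$ of diameter less than $\varepsilon$, and let $L$ be a singleton. No nonblocker meets every $\Cl(U_i)$, so the hypothesis of Lemma~\ref{exhaust} fails for some admissible $M$ and some nonempty open $W$. Put $V=\Int(M)$ and $O_i=U_i\setminus M$. If a continuum $K$ joins $V$ and $W$, then $M\cup K$ is not admissible. Thus it contains some $U_i$, and $O_i\subseteq K$.
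\end{proof}

\section{Compact hyperspaces of nonblockers}

Throughout this section we assume that
\begin{equation}\label{standing}
\begin{gathered}
X\text{ is generically decomposable,}\\
\NBX\text{ is compact, and }X=\bigcup\NBX.
\end{gathered}
\end{equation}
In Propositions~\ref{twocontinua} and \ref{openbridge} we find a bridge that is open in $X$ except at its ends. Theorem~\ref{openarc} shows that the open part is an interval.

Call two points of $X$ \textit{compatible} if some nonblocker contains both, and \textit{incompatible} otherwise.

\begin{remark}\label{rem}
By compactness of $\NBX$, the compatible pairs form a closed subset of $X\times X$. Also, by Lemma~\ref{basic}(1), if every continuum joining two given nonempty open sets meets $\{p,q\}$, then $p$ and $q$ are incompatible. Since the nonblockers cover $X$, no single point lies in all the continua joining two nonempty open sets.
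\end{remark}

\begin{lemma}\label{compatible}
If a subcontinuum of $X$ separates $p$ from $q$, then $p$ and $q$ are compatible.
\end{lemma}

\begin{proof}
Let $L$ be the subcontinuum, and write $X\setminus L$ as the union of disjoint open sets $P\ni p$ and $Q\ni q$. By Theorem~\ref{supply}(2), applied to the continua $L\cup Q$ and $L\cup P$, there are nonblockers $A_n\subseteq P$ and $B_n\subseteq Q$, and points $p_n\in A_n$ and $q_n\in B_n$, with $p_n\to p$ and $q_n\to q$. By Lemma~\ref{basic}(3), $p_n$ and $q_n$ are compatible. Hence so are $p$ and $q$.
\end{proof}

Two subcontinua, on the other hand, can separate an incompatible pair.

\begin{proposition}\label{twocontinua}
There are disjoint subcontinua $H_1$ and $H_2$ of $X$ with nonempty interiors, and incompatible points $p$ and $q$, such that $H_1\cup H_2$ separates $p$ from $q$.
\end{proposition}

\begin{proof}
Choose $V,W,O_1,\dots,O_k$ as in Theorem~\ref{supply}(3), with $k$ as small as possible. By Remark~\ref{rem}, $k\geq2$. The defining property persists when the sets $O_i$ are replaced by nonempty open subsets.

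For $i=1,\dots,k$ in turn, we do the following. By minimality of $k$, some continuum $I_i$ joins $V$ and $W$ and contains no $O_j$ with $j\neq i$. We take $I_i$ irreducible between points $a_i\in V$ and $b_i\in W$, and replace $O_j$ by $O_j\setminus I_i$ for every $j\neq i$. At the end, since each $I_i$ must contain one of the sets $O_1,\dots,O_k$,
\begin{equation}\label{routes}
O_i\subseteq I_i\quad\text{and}\quad I_i\cap O_j=\emptyset\quad\text{whenever }i\neq j.
\end{equation}
Let $\varphi_i\colon I_i\to[0,1]$ be given by Lemma~\ref{layers} for $a_i$, $b_i$ and $O_i$. Write $\varphi=\varphi_1$.

\begin{claim}\label{trap}
Let $u,v\in O_1$ and $y\in I_1$ satisfy $\varphi(u)<\varphi(y)<\varphi(v)$. Then every continuum joining $y$ to $V\cup W$ contains $u$ or $v$.
\end{claim}

Suppose that a continuum $K$ joins $y$ to $V\cup W$ and misses $u$ and $v$. We first find a continuum $K^*$ with the same properties that contains none of $O_2,\dots,O_k$. Put $O=O_2\cup\cdots\cup O_k$, so that $y\notin O$. If $K$ misses $O$, let $K^*=K$. Otherwise the component $K'$ of $y$ in $K\setminus O$ contains a point $z\in\Cl(O_j)\subseteq I_j$ for some $j\geq2$. Since $\varphi_j$ is not constant on $O_j$, one of the continua
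$$\varphi_j^{-1}([0,\varphi_j(z)])\quad\text{and}\quad\varphi_j^{-1}([\varphi_j(z),1])$$
does not contain $O_j$. Call it $N$. It joins $z$ to $V\cup W$, and by (\ref{routes}) it misses every $O_l$ with $l\neq j$. In particular it misses $u$ and $v$. So $K^*=K'\cup N$ is as required.

If $K^*$ meets $V$, then $K^*\cup\varphi^{-1}([\varphi(y),1])$ joins $V$ and $W$ and misses $u$. If $K^*$ meets $W$, then $K^*\cup\varphi^{-1}([0,\varphi(y)])$ joins $V$ and $W$ and misses $v$. Since $I_1\cap O=\emptyset$, in either case we have a continuum that joins $V$ and $W$ and contains none of $O_1,\dots,O_k$. This contradiction proves Claim~\ref{trap}.

\medskip

The set $\varphi(O_1)$ has no isolated points, so there are $u,p,v,q\in O_1$ with
$$\varphi(u)<\varphi(p)<\varphi(v)<\varphi(q).$$
Let $T_1$ and $T_2$ be closed intervals in $[0,1]\setminus\{\varphi(p),\varphi(q)\}$ that are neighborhoods in $[0,1]$ of $\varphi(u)$ and $\varphi(v)$, respectively. The sets $H_i=\varphi^{-1}(T_i)$ are disjoint continua that miss $p$ and $q$. Since $O_1$ is open in $X$, we have $u\in\Int(H_1)$ and $v\in\Int(H_2)$.

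As $T_2\subseteq(\varphi(p),\varphi(q))$, Claim~\ref{trap} shows that every continuum joining $\Int(H_2)$ and $V$ contains $p$ or $q$. Thus $p$ and $q$ are incompatible.

Finally, let $Y=X\setminus(\Int(H_1)\cup\Int(H_2))$. If a continuum $K\subseteq Y$ contained $p$ and $q$, then $K\cup\varphi^{-1}([\varphi(q),1])$ would join $p$ to $W$ and miss $u$ and $v$, contrary to Claim~\ref{trap}. So $Y$ is the union of two disjoint closed sets, one containing $p$ and the other $q$. Their intersections with the open set $X\setminus(H_1\cup H_2)\subseteq Y$ give the required separation.
\end{proof}

\begin{proposition}\label{openbridge}
Let $H_1$ and $H_2$ be disjoint subcontinua of $X$ with nonempty interiors, and let $H=H_1\cup H_2$. Suppose that $X\setminus H$ is the union of disjoint open sets $P$ and $Q$, and that $p\in P$ and $q\in Q$ are incompatible. Then there are a bridge $K$ between $H_1$ and $H_2$ and a monotone map $\psi\colon K\to[0,1]$ such that:
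\begin{enumerate}
\item $K\setminus H$ is contained in $Q$ and is open in $X$;
\item the fibers of $\psi$ are nowhere dense in $K$;
\item $\psi(K\cap H_1)=\{0\}$, $\psi(K\cap H_2)=\{1\}$, and $\psi^{-1}((0,1))$ is open in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{bridge}, each bridge between $H_1$ and $H_2$ lies in $P\cup H$ or in $Q\cup H$. We speak of $P$-bridges and $Q$-bridges accordingly. Let
$$Z=\{x\in Q : x\text{ and }p\text{ are incompatible}\}.$$
This set contains $q$, and it is open in $X$ by Remark~\ref{rem}.

For any bridge $K$, the continuum $K\cup H$ separates each point of $P\setminus K$ from each point of $Q\setminus K$. By Lemma~\ref{compatible}, it follows that every $P$-bridge contains $p$ and every $Q$-bridge contains $Z$. There is at least one $Q$-bridge, because $p$ does not lie in all the continua joining $\Int(H_1)$ and $\Int(H_2)$.

Conversely, if $x\in Q$ lies in every $Q$-bridge, then every continuum joining $\Int(H_1)$ and $\Int(H_2)$ meets $\{p,x\}$, and so $x\in Z$. Therefore
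$$Z=Q\cap\bigcap\{K : K\text{ is a }Q\text{-bridge}\},$$
and $Z$ is closed in $Q$ as well as open. Fix a $Q$-bridge $K$. The connected set $K\setminus H\subseteq Q$ contains $Z$, so $K\setminus H=Z$. This proves (1).

Choose $a\in K\cap H_1$ and $b\in K\cap H_2$. Then $K$ is irreducible between $a$ and $b$. Let $\psi$ be given by Lemma~\ref{layers} with $O=Z$. Since $Z$ is dense in $K$, (2) holds. For $t<1$, the proper subcontinuum $\psi^{-1}([0,t])$ of $K$ meets $H_1$, so it misses $H_2$. Thus $\psi(K\cap H_2)=\{1\}$, and likewise $\psi(K\cap H_1)=\{0\}$. In particular, $\psi^{-1}((0,1))$ is an open subset of $Z$, and (3) follows.
\end{proof}

The last part of the next proof is a category version of Dyer's theorem \cite{Dyer} that an irreducible continuum has no continuous decomposition into an arc of decomposable continua. We include the argument.

\begin{theorem}\label{openarc}
Let $K$ and $\psi$ be as in Proposition~\ref{openbridge}. Then $\psi$ maps $G=\psi^{-1}((0,1))$ homeomorphically onto $(0,1)$.
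\end{theorem}

\begin{proof}
Write $F_t=\psi^{-1}(t)$. If $s<t$ and a subcontinuum $C$ of $K$ joins $F_s$ and $F_t$, then $\psi^{-1}([0,s])\cup C\cup\psi^{-1}([t,1])=K$ by minimality of $K$. Hence
\begin{equation}\label{cross}
\text{every subcontinuum of }K\text{ joining }F_s\text{ and }F_t\text{ contains }\psi^{-1}((s,t)).
\end{equation}

\begin{claim}\label{leave}
Let $t\in(0,1)$. A subcontinuum $C$ of $X$ that joins $F_t$ and $X\setminus F_t$ contains $\psi^{-1}((s,t))$ for some $s\in[0,t)$, or $\psi^{-1}((t,s))$ for some $s\in(t,1]$.
\end{claim}

Choose $\delta>0$ with $[t-\delta,t+\delta]\subseteq(0,1)$. Let $E=C\cap\psi^{-1}([t-\delta,t+\delta])$, and let $C'$ be a component of $E$ that meets $F_t$. If $E=C$, then $C'=C$. Otherwise $C'$ meets $\Cl(C\setminus E)$, which misses the open subset $\psi^{-1}((t-\delta,t+\delta))$ of $X$. In both cases $C'$ is a subcontinuum of $K$ joining $F_t$ to another fiber, and Claim~\ref{leave} follows from (\ref{cross}).

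\begin{claim}\label{continuous}
The function $t\mapsto F_t$ from $(0,1)$ to $\mathcal{C}(X)$ is continuous.
\end{claim}

For $t\in(0,1)$, put
$$F_t^-=F_t\cap\Cl(\psi^{-1}([0,t)))\quad\text{and}\quad F_t^+=F_t\cap\Cl(\psi^{-1}((t,1])).$$
These closed sets are nonempty, and they cover $F_t$ because $F_t$ is nowhere dense in $K$. Since $F_t$ is connected, they meet. Let $z\in F_t^-\cap F_t^+$, and let $A$ be any nonblocker containing $z$. By Claim~\ref{leave}, every continuum joining $F_t$ and $X\setminus F_t$ contains $z$. A point $y\in F_t\setminus A$ would therefore have $\kappa_{X\setminus A}(y)\subseteq F_t$, which is not dense. Thus
\begin{equation}\label{swallow}
\text{every nonblocker that meets }F_t^-\cap F_t^+\text{ contains }F_t.
\end{equation}
Such a nonblocker $A$ exists by (\ref{standing}). It is nowhere dense, so Claim~\ref{leave} shows that $F_t$ is a component of $A$. By Lemma~\ref{basic}(2), $F_t$ is a nonblocker, for every $t\in(0,1)$.

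Next, with $z$ as above, choose $z_n\to z$ in $K$ with $t_n=\psi(z_n)\in(0,t)$. A subsequence of $(F_{t_n})_{n\in\N}$ converges to a nonblocker $D$, and $z\in D\subseteq F_t^-$. By (\ref{swallow}), $F_t^-=F_t$. In the same way, $F_t^+=F_t$. Now let $t_n\to t$ be an arbitrary sequence in $(0,1)$. The limit of any convergent subsequence of $(F_{t_n})_{n\in\N}$ is a nonblocker contained in $F_t=F_t^-\cap F_t^+$, so it equals $F_t$ by (\ref{swallow}). This proves Claim~\ref{continuous}. It follows that $\psi|_G\colon G\to(0,1)$ is an open map.

\begin{claim}\label{meager}
The set of $t\in(0,1)$ for which $F_t$ is decomposable is meager.
\end{claim}

Fix a countable base of $X$. For basic sets $U_0,U_1,V_0,V_1$ with $\Cl(V_i)\subseteq U_i$, let $T$ be the set of $t\in(0,1)$ such that $F_t$ meets both $\Cl(V_0)$ and $\Cl(V_1)$, and $F_t=C_0\cup C_1$ for some continua $C_i\subseteq X\setminus U_i$. Every $t$ with $F_t$ decomposable belongs to one of these countably many sets $T$. Each $T$ is closed in $(0,1)$, by Claim~\ref{continuous} and the compactness of $\mathcal{C}(X)$. So it suffices to show that $T$ contains no interval $[r,s]$ with $r<s$.

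Suppose that it does, and let $Y=\psi^{-1}([r,s])\setminus U_0$. Every fiber over $[r,s]$ meets $U_0$, so by (\ref{cross}) no subcontinuum of $Y$ joins $F_r$ and $F_s$. Write $Y$ as a union of disjoint closed sets $Y'\supseteq F_r\cap Y$ and $Y''\supseteq F_s\cap Y$. For $t\in[r,s]$, with $C_0$ and $C_1$ as above, the nonempty set $F_t\cap\Cl(V_1)$ misses $C_1$. It therefore lies in the continuum $C_0\subseteq Y$, and hence in exactly one of $Y'$ and $Y''$. Consequently the compact sets $\psi(Y'\cap\Cl(V_1))\ni r$ and $\psi(Y''\cap\Cl(V_1))\ni s$ partition $[r,s]$. This is impossible, and Claim~\ref{meager} is proved.

\medskip

Let $G'$ be the union of the nondegenerate fibers $F_t$ with $t\in(0,1)$. By Claim~\ref{continuous}, $G'$ is open in $X$. Preimages of meager sets under an open map are meager, so by Claim~\ref{meager} the decomposable fibers in $G$ have meager union. The rest of $G'$ lies in the meager set $\I(X)$. By the Baire category theorem, $G'=\emptyset$. Thus $\psi|_G$ is a continuous open bijection onto $(0,1)$.
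\end{proof}

\section{Characterizations of the simple closed curve}

We can now prove the main results, Theorems~\ref{main} and \ref{mainHD}. Three examples then show the role of the hypotheses.

\begin{theorem}\label{main}
Let $X$ be a nondegenerate continuum in which the union of all nondegenerate indecomposable subcontinua is meager. The following are equivalent:
\begin{enumerate}
\item $X$ is a simple closed curve;
\item $\NBX$ is a continuum;
\item $\NBX$ is compact and $\bigcup\NBX$ is connected;
\item $\NBX$ is compact and $\bigcup\NBX$ is dense in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y=\bigcup\NBX$. This set is nonempty by Theorem~\ref{supply}(1), and it is closed whenever $\NBX$ is compact.

If (1) holds, then $\NBX=\mathcal{F}_1(X)$, which gives (2).

Assume (2), and suppose that $Y$ is the union of disjoint nonempty closed sets $Y_1$ and $Y_2$. The nonblockers contained in $Y_1$ and the nonblockers that meet $Y_2$ form a partition of $\NBX$ into two closed sets. The second is nonempty, and so is the first by Lemma~\ref{basic}(2). This contradiction proves (3).

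Under (3), $Y$ is a subcontinuum that contains every nonblocker. By Theorem~\ref{supply}(1), $Y=X$, so (4) holds.

Assume (4). Then (\ref{standing}) holds. By Propositions~\ref{twocontinua} and \ref{openbridge} and Theorem~\ref{openarc}, there is a homeomorphism $h$ of the interval $(0,7)$ onto an open subset of $X$. Put
$$H_1=h([1,2]),\quad H_2=h([4,5]),\quad J=h([1,5]),\quad P=h((2,4)),\quad Q=X\setminus J,$$
and let $p=h(3)$ and $q=h(6)$. The open set $h((3,6))$ contains $H_2$, misses $H_1$, and has boundary $\{p,q\}$. So every continuum joining $H_1$ and $H_2$ meets $\{p,q\}$, and these two points are incompatible.

Apply Proposition~\ref{openbridge} to these data, obtaining $K$ and $\psi$. The set $Z=K\setminus(H_1\cup H_2)=K\cap Q$ is open in $X$, closed in $Q$ and dense in $K$. Since $K=\Cl(Z)$ misses $h((1,5))$ and joins $H_1$ and $H_2$,
$$K\cap J=\{h(1),h(5)\}.$$
Both of these points are in $\Cl(Z)$, so $Z$ meets the connected subsets $h((0,1))$ and $h((5,7))$ of $Q$. Hence it contains them. It follows that
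$$K\cup J=Z\cup h((0,7))$$
is closed and open in $X$, and therefore $X=K\cup J$.

By boundary bumping, every nondegenerate subcontinuum of $K$ containing $h(1)$ contains $h((1-\delta,1))$ for some $\delta\in(0,1)$. The fiber $\psi^{-1}(0)$ contains $h(1)$ and is nowhere dense in $K$, so it equals $\{h(1)\}$. Likewise $\psi^{-1}(1)=\{h(5)\}$. The other fibers are singletons by Theorem~\ref{openarc}. Thus $K$ is an arc with end points $h(1)$ and $h(5)$, and $X=K\cup J$ is a simple closed curve.
\end{proof}

The case $\I(X)=\emptyset$ answers Question~\ref{question}.

\begin{theorem}\label{mainHD}
The hyperspace $\NBX$ of a nondegenerate hereditarily decomposable continuum $X$ is a continuum precisely when $X$ is a simple closed curve.
\end{theorem}

In particular, the hyperspace of nonblockers of a dendroid is never a continuum.

The circle of pseudo-arcs \cite{ELV} shows that some restriction on $\I(X)$ is needed in Theorem~\ref{main}. In fact a single indecomposable subcontinuum with nonempty interior can destroy the conclusion, as the following instance of \cite[Theorem~4.6]{CMO} shows.

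\begin{example}
Let $X=D\cup E$, where $D$ is Knaster's buckethandle continuum and $E$ is an arc from $c$ to $e$ with $D\cap E=\{c\}$. The points of $D$ outside the composant of $c$ are dense in $D$, and any continuum joining one of them to $X\setminus D$ contains $D$. Hence no nonblocker meets $D$. Each point of $E\setminus\{e\}$ separates $X$. So $\NBX=\{\{e\}\}$ is a degenerate continuum.
\end{example}

Compactness cannot be dropped from conditions (2)--(4).

\begin{example}
Let $X$ be the union of three arcs that have the same end points and are otherwise disjoint. Its nonblockers are the singletons and the pairs of interior points of two different arcs. Thus $\NBX$ is the union of $\mathcal{F}_1(X)$ and three open squares whose closures meet $\mathcal{F}_1(X)$. It is connected, and its union is $X$.
\end{example}

Finally, in condition (4) it is not enough that the union have nonempty interior. The construction borrows from \cite{IV} the device of attaching a set that limits on a subcontinuum, in order to keep nonblockers off that subcontinuum.

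\begin{example}
Let $Y=S\cup E\subseteq\mathbb{R}^2$, where $S$ is a circle and $E$ is an arc from $c$ to $e$ with $S\cap E=\{c\}$. Let $J$ be an arc in $S\setminus\{c\}$, and write $Y\setminus(J\cup\{e\})$ as an increasing union of simple triods $T_n$. Choose maps $g_n\colon[0,\infty)\to T_n$ with $g_n([t,\infty))=T_n$ for all $t$, and with $g_n(0)\to e$. Let $(v_n)_{n\in\N}$ be an orthonormal sequence in $\ell_2$. In $\mathbb{R}^2\times\ell_2$, identify $Y$ with $Y\times\{0\}$ and put
$$R_n=\left\{\left(g_n(t),\frac{v_n}{n+t}\right) : t\geq0\right\},\qquad X=Y\cup\bigcup_{n\in\N}R_n.$$
Then $X$ is a continuum, each ray $R_n$ is open in $X$, and the end points $e_n$ of the rays converge to $e$. A nondegenerate subcontinuum of $X$ either lies in the graph $Y$ or contains a subarc of some $R_n$. So $X$ is hereditarily decomposable.

Every continuum joining $R_n$ and $R_{n+1}$ contains a tail of $R_n$, and hence contains $T_n$. Therefore no nonblocker meets $T_n$. Each point of $R_n\setminus\{e_n\}$ separates $X$, and so does each pair of distinct points of $J$. Thus every nonblocker is a closed subset of $J\cup\{e,e_1,e_2,\dots\}$ with at most one point in $J$. Conversely, let $A$ be a nonempty set of this form. Then $A$ is nowhere dense, $Y\setminus A$ is arcwise connected, and each point of $R_n\setminus A$ is joined to $T_n$ by the closure of a tail of $R_n$, which misses $A$. So $A$ is a nonblocker. It follows that $\NBX$ is compact, and its union contains the arc $J$, which has nonempty interior in $X$.
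\end{example}

\end{document}
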